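\documentclass[aps,pra,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\DZ}{\Delta_{\mathrm Z}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Interacting double dark resonances protected from magnetic dephasing in a hot vapor of helium}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study theoretically the absorption line that appears between the two dark resonances of a tripod in metastable helium ($^4$He*), when the atoms move through an unknown stray magnetic field. With fixed polarizations, one component of this field destroys the line, however strong the coupling beam. When the polarizations and the applied transverse field are spun at the Larmor frequency of a longitudinal bias, all three components are suppressed. We prove, to all orders in the probe and for any bounded stationary stray field, that the line then approaches a Lorentzian whose width is limited by the transit rate instead of the Raman decoherence rate. The residual magnetic broadening is inversely proportional to the coupling power.
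\end{abstract}

\maketitle

\section{Introduction}

In electromagnetically induced transparency (EIT), a coupling laser opens a narrow window in the absorption spectrum of a probe \cite{Harris97}. Lukin {\it et al.} predicted that a coherent perturbation of the dark state splits this window and leaves a sharp absorption line in its middle \cite{Lukin99}. Such interacting dark resonances have been observed in rubidium \cite{Chen01,Yelin03}, and have been studied in tripods with two coupling transitions \cite{Goren04,Gavra07}. Kumar {\it et al.} obtained a particularly clean realization on the $2^3S_1\to2^3P_0$ transition of $^4$He* \cite{Kumar11}. Their central line narrowed from 47 to 34 kHz as the coupling power was raised from 1 to 22 mW, and they later examined its dependence on the polarizations \cite{Kumar13}. In the theories of Refs.~\cite{Lukin99,Kumar11}, the narrowing stops at the decay rate $\Gamma_{\mathrm R}$ of the Raman coherence. In Ref.~\cite{Kumar11}, this rate is ten times the transit rate.

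Inhomogeneous magnetic fields are a known source of $\Gamma_{\mathrm R}$ \cite{Laupretre12}, and $^4$He* has no hyperfine clock transition with which to avoid them. Coherent population oscillations (CPO) give a transit-limited resonance in this gas \cite{Laupretre12}, but it is a transparency peak that broadens with power. Still narrower features exist in noise correlations \cite{Feng12}, though not in the mean absorption. Inhomogeneous broadening can also be cancelled by a dressing field matched to the gradient \cite{Bevilacqua19} or to the shift of an auxiliary state \cite{Finkelstein21}. Closer to our approach, strong optical pumping freezes spin precession through the quantum Zeno effect \cite{Nakanishi01}, and dressed or dark states protect qubits from magnetic noise \cite{Timoney11,Golter14}. In particular, Aharon {\it et al.} \cite{Aharon13} and Kruckenhauser {\it et al.} \cite{Kruckenhauser24} use a bias field against transverse noise and an optical drive against longitudinal noise. We borrow this idea, and our dark states are the $J=1$ member of the family used in Ref.~\cite{Kruckenhauser24}. Those works concern a stored qubit. The absorption line requires, in addition, that the dark subspace be continuously drained, repumped and probed. To our knowledge, its protection has not been established.

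Here we replace the phenomenological Raman rate by an arbitrary bounded magnetic field seen by each atom, and we compute the populations self-consistently. We compare two configurations. In the first, which is that of Ref.~\cite{Kumar11}, the line cannot be both deep and narrow compared with the spread of the stray field. In the second, the same tripod is spun about the beam axis. Any half width $W$ above the transit rate $\gamma$ can then be approached, with a weak-probe height $(1-\gamma/W)^2$ relative to the full resonant absorption. No knowledge of the profile or direction of the stray field is needed. The work is analytical, and no experiment or simulation is reported.

Section II describes the proposed set-up. Section III reduces the optical Bloch equations, with a controlled error, and treats the two configurations. Section IV concludes.

\section{Proposed set-up}

The coupling and probe beams copropagate along $\hat{\bm y}$ and are linearly polarized along $\hat{\bm x}$ and $\hat{\bm z}$, respectively. The coupling is resonant, and $\delta=\omega_{\mathrm C}-\omega_{\mathrm P}$ is the Raman detuning. We express magnetic fields as Larmor angular frequencies, with $2\pi\times2.8$ kHz corresponding to 1 mG. A transverse field $\DZ\hat{\bm z}$ is applied.

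In the first configuration, the axes $\hat{\bm x}$ and $\hat{\bm z}$ are fixed. In the second, they rotate about $\hat{\bm y}$ at angular frequency $\nu$. Both beams cross a common polarization rotator, which shifts their circular components by $\pm\nu$, and two pairs of coils driven in quadrature make the transverse field follow. A solenoid adds the bias $\nu\hat{\bm y}$. After the cell, a second rotator restores fixed polarizations, so that the probe can be detected separately.

The excited state has $J=0$ and the relaxation processes considered below are isotropic. By Larmor's theorem, the bias therefore disappears in the rotating frame. In both configurations an atom sees fixed polarizations and the field
\begin{equation}
\bm\omega(t)=\DZ\hat{\bm z}+\bm b(t),\qquad |\bm b(t)|\le b_0 .
\label{field}
\end{equation}
Here $\bm b(t)$ is the stray field along the path of the atom, including any error in the bias. We assume no smoothness in time. The only difference between the configurations is that the transverse part of $\bm b$ rotates in the second one. In particular,
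\begin{equation}
b_x(t)=\re[b_\perp(t)e^{i\nu t}],
\label{bx}
\end{equation}
where the complex number $b_\perp$ represents the transverse stray field in the laboratory.

\section{Dark resonance profiles in a stray magnetic field}

We use the Cartesian ground states $\ket{x},\ket{y},\ket{z}$, for which $-i(\bm\omega\cdot\bm J)\psi=\bm\omega\times\psi$. Light polarized along an axis couples only the corresponding state to the excited state $\ket{e}$. Thus $\ket{z}$ is the probed level $m=0$, while $\ket{x}$ and $\ket{y}$ are the coupled and uncoupled combinations of $m=\pm1$. The rotating-wave Hamiltonian is
\begin{eqnarray}
H/\hbar&=&\bm\omega\cdot\bm J-\frac{\Omega_{\mathrm C}}{2}\big(\ket{e}\bra{v}+\ket{v}\bra{e}\big),\nonumber\\
\ket{v}&=&\ket{x}+\eta\ket{z},\qquad \eta=\frac{\Omega_{\mathrm P}}{\Omega_{\mathrm C}}e^{-i\delta t},
\end{eqnarray}
where $\Omega_{\mathrm C}$ and $\Omega_{\mathrm P}$ are the Rabi frequencies.

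The state $\ket{e}$ decays at the rate $\Gamma_0$, with equal branching ratios. Atoms are replaced by unpolarized ones at the rate $\gamma$, which includes transit and any other isotropic loss. Following Refs.~\cite{Kumar11,Ghosh09}, we represent the Doppler width by an effective optical coherence decay rate $\Gamma$, far larger than all the other rates. The optical coherences then take the value $i\Omega_{\mathrm C}(\rho_{ee}-\rho)\ket{v}/2\Gamma$, where $\rho$ is the ground-state density matrix. This gives the model that we analyze:
\begin{eqnarray}
\dot\rho&=&-i[\bm\omega\cdot\bm J,\rho]-g\{\ket{v}\bra{v},\rho-\rho_{ee}\}\nonumber\\
&&-\gamma\rho+\tfrac13(\Gamma_0\rho_{ee}+\gamma),\nonumber\\
\dot\rho_{ee}&=&2g\bra{v}(\rho-\rho_{ee})\ket{v}-(\Gamma_0+\gamma)\rho_{ee}.
\label{bloch}
\end{eqnarray}
Scalars multiply the identity where necessary. The rate $g=\Omega_{\mathrm C}^2/4\Gamma$ measures the coupling power, and $r=\Omega_{\mathrm P}^2/4\Gamma=g|\eta|^2$ measures the probe power.

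Equations (\ref{bloch}) preserve positivity. Their evolution operator over a time $\tau$ is $e^{-\gamma\tau}$ times a trace-preserving positive map, so that no atomic memory outlives $1/\gamma$. We consider the unique solution that is bounded at all times, to which every initial state converges. The normalized probe response is
\begin{equation}
A(t)=\bra{z}(\rho-\rho_{ee})\ket{v}/\eta .
\label{Adef}
\end{equation}
An atom absorbs probe photons at the rate $2r\,\re A$, and $\im A$ gives the dispersion. Without the coupling beam, an atom in $\ket{z}$ has $A=1$. An optically thin cell measures the average $\langle A\rangle$ over atomic histories.

We introduce the rates
\begin{equation}
w=\DZ^2/g,\qquad W=\gamma+w,
\end{equation}
and the dimensionless parameters
\begin{equation}
\varepsilon=\frac{\gamma+|\delta|+b_0}{g}+\frac{\gamma}{\Gamma_0},\qquad
\mu=\frac{b_0}{\sqrt{g\gamma}},
\label{small}
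\end{equation}
both assumed to be at most 1. Throughout, the constants implied by $O(\cdot)$ depend only on the positive ratios $w/\gamma$ and $r/\gamma$. They are independent of time and of the history $\bm b(t)$. The strong-coupling limit thus means raising $g$ at fixed $w$ and $r$. Weak-probe expressions are obtained by letting $r\to0$ afterwards.

We now eliminate the bright state. The method is a standard one \cite{Reiter12}, but we need an error bound that allows $\DZ$ to grow with $g$ and $\bm b$ to vary arbitrarily fast. With $N=1+|\eta|^2$, we use the moving orthonormal basis
\begin{equation}
\ket{C}=\frac{\ket{v}}{\sqrt N},\quad
\ket{d_z}=\frac{\ket{z}-\eta^*\ket{x}}{\sqrt N},\quad
\ket{d_y}=\ket{y}.
\end{equation}
In this basis we write $\rho$ and the ground-state Hamiltonian, including the term due to the motion of the basis, as
\begin{equation}
\begin{pmatrix}n&u^\dagger\\u&\sigma\end{pmatrix}
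\quad\mbox{and}\quad
\begin{pmatrix}h_C&c^\dagger\\c&h\end{pmatrix}.
\end{equation}
The $2\times2$ blocks $\sigma$ and $h$ act on the dark states, in the order $(d_z,d_y)$. Direct calculation gives $h_{yy}=0$ and
\begin{eqnarray}
c_z&=&-[i\omega_y(1+\eta^2)+\delta\eta]/N,\nonumber\\
c_y&=&i(\omega_z-\eta\omega_x)/\sqrt N,\nonumber\\
h_{zy}&=&i(\omega_x+\eta\omega_z)/\sqrt N,\nonumber\\
h_{zz}&=&-h_C=(2\omega_y\im\eta+\delta|\eta|^2)/N.
\label{elements}
\end{eqnarray}
With $G=g+r$ and $q=(\Gamma_0\rho_{ee}+\gamma)/3$, Eqs.~(\ref{bloch}) and (\ref{Adef}) become exactly
\begin{eqnarray}
\dot u&=&-(G+\gamma)u-i(h-h_C)u+i(\sigma-n)c,\label{equ}\\
\dot\sigma&=&-i[h,\sigma]-i(cu^\dagger-uc^\dagger)-\gamma\sigma+q,\label{eqs}\\
\dot n&=&-i(c^\dagger u-u^\dagger c)-2G(n-\rho_{ee})-\gamma n+q,\quad\label{eqn}\\
\dot\rho_{ee}&=&2G(n-\rho_{ee})-(\Gamma_0+\gamma)\rho_{ee},\label{eqe}\\
A&=&u_z/\eta+n-\rho_{ee}.\label{eqA}
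\end{eqnarray}

Let $\lambda=\sqrt{g\gamma}$. Then $|\bm\omega|=O(\lambda)$, $|\eta|=O(\gamma/\lambda)$ and $1/|g\eta|=O(1/\lambda)$. Equations (\ref{elements}) show that $h$ and $h_C$ are $O(g\varepsilon)$, and that
\begin{equation}
c=if+O(\lambda\varepsilon),\qquad h=h^\circ+O(\gamma\varepsilon).
\label{orders}
\end{equation}
Here $f=(-\omega_y,\omega_z)^T$, and $h^\circ$ is obtained from $h$ by setting $N=1$ and dropping $\delta|\eta|^2$. The elimination takes three steps.

(i) Since $h-h_C$ is Hermitian and $\Vert\sigma-n\Vert\le1$, Eq.~(\ref{equ}) gives $d|u|/dt\le-g|u|+|c|$. Hence $u=O(\lambda/g)$, and the terms bilinear in $c$ and $u$ in Eqs.~(\ref{eqs}) and (\ref{eqn}) are $O(\gamma)$.

(ii) Equations (\ref{eqn}) and (\ref{eqe}) form a stable linear system for $(n,\rho_{ee})$ with nonnegative off-diagonal coefficients. Its source is at most $F=\gamma/3+2\sup|c||u|=O(\gamma)$. The solution is therefore bounded by the stationary solution with constant source $F$. The latter satisfies $F=\gamma n+(\gamma+2\Gamma_0/3)\rho_{ee}$, and thus $\rho_{ee}\le3F/2\Gamma_0$ and $n-\rho_{ee}\le3F/4G$. It follows that
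\begin{equation}
n=O(\varepsilon),\qquad\rho_{ee}=O(\gamma/\Gamma_0),\qquad q=O(\gamma).
\end{equation}
Equation (\ref{eqs}) then gives $\dot\sigma=O(g\varepsilon)$.

(iii) Equation (\ref{equ}) now reads $\dot u=-gu-\sigma f+O(\lambda\varepsilon)$. We integrate it, using $\sigma(t-\tau)=\sigma(t)+O(g\varepsilon\tau)$, and find
\begin{eqnarray}
u&=&-\sigma\bar f/g+O(\lambda\varepsilon/g),\label{ured}\\
\bar f(t)&\equiv&\int_0^\infty g\,e^{-g\tau}f(t-\tau)\,d\tau .\nonumber
\end{eqnarray}
An overbar always denotes this filter, which does not increase the supremum of a function.

The bilinear term in Eq.~(\ref{eqs}) is consequently $-(f\bar f^T\sigma+\sigma\bar ff^T)/g+O(\gamma\varepsilon)$. We define the Bloch vector $\bm s$ of the dark pair by
\begin{equation}
p\equiv s_1-is_2=2\sigma_{zy},\qquad s_3=\sigma_{zz}-\sigma_{yy},
\end{equation}
so that $|\bm s|\le1$. Taking the traceless part of Eq.~(\ref{eqs}), with $\mathrm{tr}\,\sigma=1+O(\varepsilon)$, we obtain
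\begin{equation}
\dot{\bm s}=\bm\Omega\times\bm s-\Big(\gamma+\frac{\omega_y\bar\omega_y+\omega_z\bar\omega_z}{g}\Big)\bm s+\bm S+O(\gamma\varepsilon),
\label{red}
\end{equation}
where
\begin{eqnarray}
\Omega_1&=&-2\omega_z\im\eta,\qquad\Omega_3=2\omega_y\im\eta,\nonumber\\
\Omega_2&=&-2\omega_x-2\omega_z\re\eta+(\omega_z\bar\omega_y-\omega_y\bar\omega_z)/g,\nonumber\\
\bm S&=&(\omega_y\bar\omega_z+\omega_z\bar\omega_y,\;0,\;\omega_z\bar\omega_z-\omega_y\bar\omega_y)/g .
\label{coeffs}
\end{eqnarray}
Equations (\ref{eqA}) and (\ref{ured}) give the response
\begin{equation}
A=\frac{(1+s_3)\bar\omega_y-p\,\bar\omega_z}{2g\eta}+O(\varepsilon).
\label{Ared}
\end{equation}

The components $b_y$ and $b_z$ couple a dark state to the strongly damped bright state. They enter Eq.~(\ref{red}) only through terms of order $\gamma\mu$ or smaller, which is the Zeno suppression. The component $b_x$ acts inside the dark subspace and enters at full strength.

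\subsection{First configuration}

Suppose first that the stray field is $\bm b=\beta\hat{\bm x}$, constant for a given atom. Without its remainder, Eq.~(\ref{red}) becomes
\begin{eqnarray}
\dot p&=&-Wp-2Qs_3,\nonumber\\
\dot s_3&=&-Ws_3+w+2\re(Qp^*),
\label{twolevel}
\end{eqnarray}
with $Q=\beta+\DZ\eta$. For $\beta=0$, the steady regime has $p=-2\DZ\eta s_3/(W-i\delta)$ and
\begin{equation}
s_3=\frac wW\,\frac{W^2+\delta^2}{W^2+\delta^2+4rw}.
\end{equation}
We call this ideal solution $\bm s_0(t)$. Its response is
\begin{equation}
A_0=\frac{w^2\,(1+i\delta/W)}{W^2+\delta^2+4rw}.
\label{A0}
\end{equation}
The absorption is a Lorentzian of half width $(W^2+4rw)^{1/2}$ on a transparent background. For a weak probe, its half width is $W$ and its height is $(w/W)^2=(1-\gamma/W)^2$.

In our notation, and up to complex conjugation, the susceptibility of Ref.~\cite{Kumar11} is $[1+g\zeta/(\zeta^2+\DZ^2)]^{-1}$ with $\zeta=\Gamma_{\mathrm R}-i\delta$. For $|\zeta|\ll\DZ$ it reduces to
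\begin{equation}
A=\frac{w}{w+\Gamma_{\mathrm R}-i\delta}.
\label{old}
\end{equation}
That calculation places all the atoms in $\ket{z}$. Even for $\Gamma_{\mathrm R}=\gamma$, it misses one factor $w/W$, because $\ket{y}$ is only partly emptied when the line is narrow.

Now let $b_x=\beta$ be any constant, with arbitrary $b_y(t)$ and $b_z(t)$. Without the probe, the stationary solution $\bm s_\beta$ of Eqs.~(\ref{twolevel}) has length $w/(W^2+4\beta^2)^{1/2}$. The difference $\bm s-\bm s_\beta$ precesses and is damped at the rate $W$. It is driven by a term of size at most $2\sqrt{rw}\,|\bm s_\beta|+O(\gamma\mu+\gamma\varepsilon)$. Therefore $|\bm s|\le(1+2\sqrt{rw}/W)|\bm s_\beta|+O(\mu+\varepsilon)$, and Eq.~(\ref{Ared}) gives
\begin{equation}
|A|\le\Big(\frac12\sqrt{\frac wr}+\frac wW\Big)\frac{w}{\sqrt{W^2+4\beta^2}}+O(\mu+\varepsilon).
\label{nogo}
\end{equation}
The leading term does not contain $g$. At given $w$ and $r$, a large $|\beta|$ erases the line at every $\delta$, and more coupling power does not restore it.

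A sharper form holds for a weak probe in the strong-coupling limit. For $\delta\to0$, Eqs.~(\ref{twolevel}) give $p=-2Qw/(W^2+4|Q|^2)$. The term proportional to $\eta$ yields the response at line center, averaged over the beat note, $w^2W^2/(W^2+4\beta^2)^2$. If $\beta$ is uniformly distributed over $[-b_0,b_0]$, extending the integral to the whole real axis gives
\begin{equation}
\langle A\rangle_{\delta\to0}\le\frac{\pi W}{8b_0}\Big(\frac wW\Big)^2 .
\label{tradeoff}
\end{equation}
To retain half of the ideal height, one needs $W\ge4b_0/\pi$. The magnetic limit on the width is therefore real in this configuration.

\subsection{Second configuration}

We now allow an arbitrary history $\bm b(t)$ and bound the distance between $A$ and $A_0$. Let $\bm e_1,\bm e_2,\bm e_3$ be the axes of the Bloch sphere. Sorting the terms of Eq.~(\ref{red}) by their degree in the stray field gives
\begin{equation}
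\dot{\bm s}=-2b_x\bm e_2\times\bm s+\bm F_0(\bm s)+\bm F_1(\bm s)+O(\gamma\mu^2+\gamma\varepsilon).
\label{split}
\end{equation}
The ideal dynamics is
\begin{equation}
\bm F_0(\bm s)=\bm\Omega_0\times\bm s-W\bm s+w\bm e_3,
\end{equation}
with $\bm\Omega_0=-2\DZ(\im\eta,\re\eta,0)=O(\gamma)$. The function $\bm F_1$ is affine in $\bm s$, with coefficients $O(\gamma\mu)$. These coefficients are linear combinations of $b_y$, $b_z$, $\bar b_y$ and $\bar b_z$, with weights that are the same for all atoms.

To remove the first term of Eq.~(\ref{split}), we define the angle
\begin{equation}
\theta(t)=\int_0^\infty e^{-\gamma\tau}b_x(t-\tau)\,d\tau ,
\label{theta}
\end{equation}
which satisfies $\dot\theta=b_x-\gamma\theta$. We write $\bm s=R\tilde{\bm s}$, where $R$ is the rotation by $-2\theta$ about $\bm e_2$. In the equation for $\tilde{\bm s}$, the field $b_x$ is replaced by $\gamma\theta$. Since $\Vert R-1\Vert\le2|\theta|$ and $|\tilde{\bm s}|\le1$, the rotation changes $\bm F_0+\bm F_1$ by $O(\gamma|\theta|)$. The deviation $\bm\xi=\tilde{\bm s}-\bm s_0$ therefore obeys
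\begin{equation}
\dot{\bm\xi}=\bm\Omega_0\times\bm\xi-W\bm\xi+\bm F_1(\tilde{\bm s})+\gamma\,O(\mu^2+\varepsilon+|\theta|).
\label{xi}
\end{equation}
The homogeneous propagator of this equation is a rotation multiplied by $e^{-W\tau}$, and it is the same for all atoms. Hence
\begin{equation}
|\bm\xi(t)|\le\gamma\int_0^\infty e^{-W\tau}\,O\big(\mu+\varepsilon+|\theta(t-\tau)|\big)\,d\tau .
\label{xibound}
\end{equation}
Inserting $\bm s=\bm s_0+\bm\xi+O(|\theta|)$ into Eq.~(\ref{Ared}), we find
\begin{equation}
A=A_0-\frac{\DZ(\xi_1-i\xi_2)}{2g\eta}+L+O(\mu|\bm\xi|+|\theta|+\varepsilon).
\label{Aexp}
\end{equation}
Here $\DZ/|g\eta|=\sqrt{w/r}$, and $L=[(1+s_3)\bar b_y-p\bar b_z]/2g\eta$, evaluated at $\bm s_0$, is $O(\mu)$. Equations (\ref{xibound}) and (\ref{Aexp}) give, for every atom and at every instant,
\begin{equation}
|A-A_0|\le K\Big(\varepsilon+\mu+\sup_t|\theta|\Big),
\label{main1}
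\end{equation}
where $K$ depends only on $w/\gamma$ and $r/\gamma$.

For the ensemble, let $\vartheta=\sup_t\langle|\theta(t)|\rangle$. The same two equations give $\langle|\bm\xi|\rangle=O(\mu+\varepsilon+\vartheta)$ and
\begin{equation}
\langle|A-A_0|\rangle\le K(\varepsilon+\mu+\vartheta).
\label{main2}
\end{equation}
The term $\mu$ disappears if the mean stray field is compensated, that is, if $\langle\bm b(t)\rangle=0$. Then $\langle L\rangle=0$ and $\langle\bm F_1(\bm s_0)\rangle=0$, while $\bm F_1(\tilde{\bm s})-\bm F_1(\bm s_0)=O(\gamma\mu|\bm\xi|)$. Averaging Eq.~(\ref{xi}) gives $\langle\bm\xi\rangle=O(\mu^2+\varepsilon+\vartheta)$. Using $2b_0/g\le\gamma/g+\mu^2$, and enlarging $K$ if necessary, we conclude from Eq.~(\ref{Aexp}) that
\begin{equation}
|\langle A\rangle-A_0|\le K\Big(\frac{\gamma+|\delta|+b_0^2/\gamma}{g}+\frac{\gamma}{\Gamma_0}+\vartheta\Big).
\label{main3}
\end{equation}

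It remains to show that spinning makes $\vartheta$ small. For a frozen stray field, Eqs.~(\ref{bx}) and (\ref{theta}) give $|\theta|\le b_0/\nu$. For any stationary $b_\perp(t)$ with spectral measure $dP(\omega)$, whose total weight is at most $b_0^2$, they give
\begin{equation}
\vartheta^2\le\int\frac{dP(\omega)}{\gamma^2+(\omega+\nu)^2}.
\label{spectral}
\end{equation}
This tends to zero as $\nu$ increases, by dominated convergence.

Atoms that diffuse with coefficient $D$ through a static field pattern allow a more explicit estimate, familiar from gradient-induced spin relaxation \cite{Cates88}. We expand $b_\perp$, with coefficients $a_k$, in the diffusion modes of the illuminated volume. The boundaries are taken to be reflecting, since losses are counted in $\gamma$. If $\kappa_k$ are the decay rates of these modes, the correlation function is $\sum_k|a_k|^2e^{-\kappa_k|\tau|}$, and
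\begin{eqnarray}
\vartheta^2&\le&\frac1\gamma\sum_k\frac{|a_k|^2(\gamma+\kappa_k)}{(\gamma+\kappa_k)^2+\nu^2}\nonumber\\
&\le&\frac{\langle|b_\perp|^2\rangle+D\langle|\nabla b_\perp|^2\rangle/\gamma}{\nu^2}.
\label{diffusion}
\end{eqnarray}

Equations (\ref{main1})--(\ref{spectral}) are our main result. For any bounded stationary stray field, strong coupling and fast spinning bring the response to the ideal line (\ref{A0}), up to a term of order $\gamma/\Gamma_0\approx10^{-4}$. This line contains no Raman dephasing rate. The bounds hold for all $|\delta|\ll g$, so they control both the peak and its transparent surroundings. They also hold at every instant, so they exclude an appreciable conjugate sideband, which would appear in $A$ as an oscillation at $2\delta$. A constant $\Gamma_{\mathrm R}$ describes white noise, and white noise would not be suppressed. A real stray field is bounded, and this is what allows the limit in Eq.~(\ref{old}) to be passed.

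The condition $g\gg b_0^2/\gamma$ cannot be relaxed, as the case of a frozen field shows. When $\nu$ is increased with the other parameters fixed, one integration by parts in the solution of Eqs.~(\ref{bloch}) shows that the rotating components contribute only at order $1/\nu$. The field that remains is $(0,b_y,\DZ)$. We keep $w_b=b_y^2/g$ finite in Eq.~(\ref{red}) and set $W_b=W+w_b$. Without the probe,
\begin{equation}
\bm s=(2b_y\DZ,\;0,\;\DZ^2-b_y^2)/(gW_b).
\end{equation}
The corrections to $p$ and $s_3$ proportional to $\eta$ are, respectively,
\begin{equation}
-\eta\,\frac{2\DZ s_3+b_ys_1}{W_b-i\delta}\quad\mbox{and}\quad\eta\,\frac{\DZ s_1}{W_b-i\delta}.
\end{equation}
The weak-probe response, averaged over the beat note, is then
\begin{equation}
A=\frac{w\,(w+w_b)}{W_b\,(W_b-i\delta)}.
\label{frozen}
\end{equation}
The stray field adds $b_y^2/g$ to the half width and does not shift the line. This correction is even in $b_y$ and survives averaging, so the order of the term $b_0^2/g\gamma$ in Eq.~(\ref{main3}) is optimal.

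We have not evaluated $K$, and we use the limiting form (\ref{frozen}) to estimate the gain. Reference~\cite{Kumar11} has $\gamma\approx10^3$ s$^{-1}$ and $\Gamma_{\mathrm R}\approx10^4$ s$^{-1}$, and its 22 mW coupling beam corresponds to $g\approx3.5\times10^5$ s$^{-1}$. Suppose that $\Gamma_{\mathrm R}$ is of magnetic origin, with $b_0=10^4$ s$^{-1}$. We choose $w=2\gamma$, which requires a transverse field of 1.5 mG, and $\nu/2\pi=1$ MHz, which requires a bias of 0.36 G. Then $\varepsilon\approx0.04$ across the line and $b_0/\nu\approx0.002$.

Even for $|b_y|=b_0$, Eq.~(\ref{frozen}) gives a full width of 1.05 kHz and a height of 0.42. The ideal values are 0.95 kHz and 0.44. To reach the same height, Eq.~(\ref{old}) requires a full width of 5.5 kHz. Without spinning, Eq.~(\ref{tradeoff}) limits the height to about 0.05 at the same $W$. The gain increases with $b_0/\gamma$, provided that the power is raised accordingly. It is small in a cell that is already shielded to the transit limit.

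The tolerances follow from the same formulas. An error in the bias is part of $b_y$. A change of intensity alters $w$ but leaves the line at $\delta=0$. An angular lag $\alpha$ between the rotating field and the probe polarization produces a constant $\beta\approx\alpha\DZ$. It is harmless if $|\alpha|\ll W/\DZ$, and $W/\DZ\approx0.1$ in our example.

Finally, we compare the line with the CPO resonance \cite{Laupretre12}, taken in its ideal form. Consider a closed $\Lambda$ system with equal branching ratios and no Raman coherence, in which $\ket{v}$ has the components $(1\pm i\eta)/\sqrt2$. To first order in $\eta$, and neglecting $\rho_{ee}$, the population difference $m$ obeys $\dot m=-(\gamma+g)m+2g\,\im\eta$. Equation (\ref{Adef}) gives $A=1/2-im/2\eta$, whose average over the beat note is
\begin{equation}
A_{\mathrm{CPO}}=\frac12-\frac{g}{2(\gamma+g-i\delta)}.
\end{equation}
At a half width $W=\gamma+g$, this resonance has the amplitude $(1-\gamma/W)/2$. It lies on an absorbing background and comes with a conjugate sideband of the same size. Our line has the same limiting width and has neither of these drawbacks. Its amplitude is larger for all $W>2\gamma$, by a factor that tends to two.

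\section{Conclusions}

We have determined how a stray magnetic field of arbitrary direction and time dependence acts on the central absorption line of the $^4$He* tripod. The treatment includes optical pumping and probe saturation, with an error bound that is uniform over atomic histories.

With fixed polarizations, the coupling beam suppresses two components of the stray field. The third, parallel to the coupling polarization, prevents a deep line from being much narrower than the spread of that component. Spinning the tripod about the beam axis removes this component as well. The weak-probe line then has a half width $W=\gamma+\DZ^2/g$ and a height $(1-\gamma/W)^2$. Its width is limited by the time that the atoms spend in the light, and the remaining magnetic broadening falls as the inverse of the coupling power.

These results assume uniform beams, an optically thin cell and an effective optical linewidth. Dephasing of nonmagnetic origin is not removed. A direct test would be to take the cell partly out of its shield, as in Ref.~\cite{Laupretre12}, and to compare the two configurations. The protected line may be useful as a kilohertz-wide optical filter or switch, controlled by a milligauss field, in imperfectly shielded environments. Its behavior in optically thick cells remains to be studied.

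\begin{thebibliography}{99}

\bibitem{Harris97} S.E. Harris, Phys. Today {\bf 50}, 36 (1997).

\bibitem{Lukin99} M.D. Lukin, S.F. Yelin, M. Fleischhauer, and M.O. Scully, Phys. Rev. A {\bf 60}, 3225 (1999).

\bibitem{Chen01} Y.-C. Chen, Y.-A. Liao, H.-Y. Chiu, J.-J. Su, and I.A. Yu, Phys. Rev. A {\bf 64}, 053806 (2001).

\bibitem{Yelin03} S.F. Yelin, V.A. Sautenkov, M.M. Kash, G.R. Welch, and M.D. Lukin, Phys. Rev. A {\bf 68}, 063801 (2003).

\bibitem{Goren04} C. Goren, A.D. Wilson-Gordon, M. Rosenbluh, and H. Friedmann, Phys. Rev. A {\bf 69}, 063802 (2004).

\bibitem{Gavra07} N. Gavra, M. Rosenbluh, T. Zigdon, A.D. Wilson-Gordon, and H. Friedmann, Opt. Commun. {\bf 280}, 374 (2007).

\bibitem{Kumar11} S. Kumar, T. Laupr\^etre, R. Ghosh, F. Bretenaker, and F. Goldfarb, Phys. Rev. A {\bf 84}, 023811 (2011); arXiv:1104.3427.

\bibitem{Kumar13} S. Kumar {\it et al.}, Phys. Rev. A {\bf 88}, 023852 (2013).

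\bibitem{Laupretre12} T. Laupr\^etre, S. Kumar, P. Berger, R. Faoro, R. Ghosh, F. Bretenaker, and F. Goldfarb, Phys. Rev. A {\bf 85}, 051805(R) (2012); arXiv:1201.3742.

\bibitem{Feng12} L. Feng, P. Li, L. Jiang, J. Wen, and Y. Xiao, Phys. Rev. Lett. {\bf 109}, 233006 (2012); arXiv:1208.6340.

\bibitem{Bevilacqua19} G. Bevilacqua {\it et al.}, arXiv:1807.01274.

\bibitem{Finkelstein21} R. Finkelstein, O. Lahad, I. Cohen, O. Davidson, S. Kiriati, E. Poem, and O. Firstenberg, Phys. Rev. X {\bf 11}, 011008 (2021).

\bibitem{Nakanishi01} T. Nakanishi, K. Yamane, and M. Kitano, Phys. Rev. A {\bf 65}, 013404 (2001).

\bibitem{Timoney11} N. Timoney {\it et al.}, Nature {\bf 476}, 185 (2011).

\bibitem{Golter14} D.A. Golter, T.K. Baldwin, and H. Wang, Phys. Rev. Lett. {\bf 113}, 237601 (2014).

\bibitem{Aharon13} N. Aharon, M. Drewsen, and A. Retzker, Phys. Rev. Lett. {\bf 111}, 230507 (2013).

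\bibitem{Kruckenhauser24} A. Kruckenhauser {\it et al.}, arXiv:2408.04421.

\bibitem{Ghosh09} J. Ghosh, R. Ghosh, F. Goldfarb, J.-L. Le Gou\"et, and F. Bretenaker, Phys. Rev. A {\bf 80}, 023817 (2009).

\bibitem{Reiter12} F. Reiter and A.S. S{\o}rensen, Phys. Rev. A {\bf 85}, 032111 (2012).

\bibitem{Cates88} G.D. Cates, S.R. Schaefer, and W. Happer, Phys. Rev. A {\bf 37}, 2877 (1988).

\end{thebibliography}
\end{document}
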